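\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Elliptic genera and domination by spin manifolds]{Rigidity of elliptic genera and domination by spin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a tangential $k$-type with finite $\pi_2$ forces the elliptic genus of a circle action to be rigid if and only if its universal covering is spin. In particular, finiteness of any fixed number of homotopy groups implies neither rigidity nor the vanishing of the $\hat A$-genus. This disproves the statement of Herrera and Herrera on manifolds with finite $\pi_2$ and $\pi_4$, which already fails in dimension $16$. We also characterize the $S^1$-manifolds which are tangentially dominated by spin $S^1$-manifolds, and deduce Wiemeler's conjecture on their equivariant bordism classes.
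\end{abstract}

\maketitle

\section{Introduction}

An elliptic genus is a ring homomorphism $\Omega^{SO}_*\to\C$ whose logarithm has the form $\int_0^x(1-2\delta z^2+\epsilon z^4)^{-1/2}dz$. The signature and the $\hat A$-genus are degenerate members of this family (see \cite{HBJ}). For a closed, oriented $S^1$-manifold $M$, each elliptic genus has an equivariant refinement, which is a power series in the generator $u$ of $H^2(BS^1;\Z)$. One says that the elliptic genus of $M$ is \emph{rigid} if all these series are constant.

Taubes \cite{Ta} and Bott--Taubes \cite{BT} proved Witten's conjecture that this is the case when $M$ is spin. For a non-trivial action on a connected manifold, rigidity implies $\hat A(M)=0$ \cite[Section 1.5]{HS}. So their result contains the vanishing theorem of Atiyah and Hirzebruch \cite{AH}.

It is natural to ask which other conditions on $M$ have these consequences. Motivated by positive quaternion-K\"ahler manifolds, Herrera and Herrera \cite{HH} claimed that finiteness of $\pi_2(M)$ is enough. Amann and Dessai \cite{AD} gave counterexamples, and the hypothesis was changed to finiteness of $\pi_2(M)$ and $\pi_4(M)$ (see \cite{HHerr} and \cite[Theorem 1.2]{HH2}). Wiemeler \cite{W} found gaps in the proof of the amended statement as well, but the statement itself remained undecided. He proved rigidity in two cases: when the universal covering of $M$ is spin, and when $\pi_2(M)$ and $\pi_4(M)$ are finite and no finite isotropy group has even order. He conjectured that in both cases a multiple of $M$ is equivariantly bordant to a spin manifold, and he deduced this for semi-free actions from work of Borsari \cite{Bo}. He also showed that, for manifolds with non-spin universal covering, no hypothesis on $\pi_2$ alone gives rigidity.

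The counterexamples in \cite{AD} and \cite[Section 4]{W} are bordant to complex projective spaces. Their first Pontryagin class is therefore rationally non-zero, and the simply connected ones have infinite $\pi_2$ or $\pi_4$. Our first result is that the amended statement is false too.

\begin{theorem}\label{thm:16}
There is a closed, simply connected, effective $S^1$-manifold $M$ of dimension $16$ with $\pi_2(M)=\Z_2$, $\pi_4(M)=0$ and $\hat A(M)\neq0$.
\end{theorem}

No further condition on the low-dimensional homotopy type can repair it. To make this precise, let $X$ be a finite connected complex with an oriented stable vector bundle $\xi:X\to BSO$, and let $\tau_k$ denote the $k$-th Postnikov section. We say that a connected, oriented manifold $M$ has the \emph{$k$-type of $(X,\xi)$} if there is a homotopy equivalence $\tau_kM\to\tau_kX$ under which the maps to $\tau_kBSO$ given by $TM$ and $\xi$ correspond. This fixes the homotopy groups, the cohomology ring and the stable characteristic classes of $M$ up to degree $k$.

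\begin{theorem}\label{thm:types}
Assume that $w_2(\xi)$ is non-zero on an element of finite order of $\pi_2(X)$, and let $k\geq2$. Then for all large $n$ there is a closed, effective $S^1$-manifold $M$ of dimension $4n$ which has the $k$-type of $(X,\xi)$ and satisfies $\hat A(M)\neq0$.
\end{theorem}

For $X=S^2\cup_2e^3$ these manifolds are simply connected, the groups $\pi_2(M),\dots,\pi_k(M)$ are finite, and $H_i(M;\Z)=0$ for $3\leq i\leq k$.

In the positive direction we show that the two rigidity theorems of \cite{W} come from spin manifolds. Let $S^2(h)$, $h\geq1$, be the two-sphere on which $S^1$ acts by rotation with principal isotropy group $\Z_h$. A \emph{rotation sphere} in $M$ is an equivariant map $S^2(h)\to M$. An equivariant map $g:M'\to M$ is called \emph{tangential} if it comes with an equivariant isomorphism $TM'\oplus\R^a\cong g^*TM\oplus\R^a$, where the action on $\R^a$ is trivial.

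\begin{theorem}\label{thm:spin}
For a closed, connected, oriented $S^1$-manifold $M$ the following are equivalent:
\begin{enumerate}
\item $w_2(M)$ vanishes on every rotation sphere in $M$.
\item There are a closed spin $S^1$-manifold $M'$ and a tangential map $M'\to M$ of non-zero degree.
\end{enumerate}
If they hold, then a positive multiple of $M$ is equivariantly bordant to a spin $S^1$-manifold.
\end{theorem}

This proves both parts of the conjecture in \cite[Section 5]{W}.

\begin{corollary}\label{cor:conj}
Let $M$ be a closed, connected, oriented $S^1$-manifold. Assume that its universal covering is spin, or that $\pi_2(M)$ and $\pi_4(M)$ are finite and all finite isotropy groups have odd order. Then a positive multiple of $M$ is equivariantly bordant to a spin $S^1$-manifold.
\end{corollary}

Combining Theorem~\ref{thm:types} and Corollary~\ref{cor:conj} with \cite{BT} and \cite{HS}, we get a complete answer for the class of manifolds considered by Herrera and Herrera.

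\begin{corollary}\label{cor:dich}
Assume that $\pi_2(X)$ is finite, or more generally a torsion group, and let $k\geq2$. Let $\mathcal M$ be the class of closed manifolds with non-trivial $S^1$-action which have the $k$-type of $(X,\xi)$. The following are equivalent:
\begin{enumerate}
\item The pullback of $\xi$ to the universal covering of $X$ is spin.
\item Every $M\in\mathcal M$ has a positive multiple which is equivariantly bordant to a spin $S^1$-manifold.
\item Every $M\in\mathcal M$ has rigid elliptic genus.
\item Every $M\in\mathcal M$ has vanishing $\hat A$-genus.
\end{enumerate}
\end{corollary}

The hypothesis on $\pi_2(X)$ is needed. In Proposition~\ref{prop:ring} we give a condition on the cohomology ring which forces rigidity and is satisfied by some simply connected non-spin manifolds.

The proofs have two main ingredients. The first is a lifting theorem. Given a fibration over the Borel construction of $M$ whose fiber has torsion homotopy groups, it produces a tangential map $M'\to M$ of positive degree along which the fibration has a section. Its hypothesis only concerns paths between fixed points. It is proved one isotropy group at a time, by the method of Conner and Floyd \cite{CF}, which was applied to circle actions in \cite{Os,HT,W2}. The use of rotation spheres goes back to \cite{BT}, and they play the same role in \cite{HH,W}.

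The second ingredient is a construction of closed $S^1$-manifolds whose equivariant Pontryagin classes in low degrees are multiples of powers of $u$. For $p_1$ this is the condition in Liu's vanishing theorem \cite{Liu}. We start with the complement of a ball in $\C P^2$. Its fixed point contribution to the equivariant $\hat A$-genus has a pole at $-1\in S^1$. We use this pole to find bundles whose fixed point data add up to those of a closed manifold with $\hat A\neq0$. At the end the homotopy type is adjusted by surgery on the orbit space, as in \cite[Section 4]{W}.

The lifting theorem is proved in Section~\ref{sec:lift}, and Theorem~\ref{thm:spin} and Corollary~\ref{cor:conj} are deduced from it in Section~\ref{sec:spin}. Section~\ref{sec:blocks} contains the construction just described, and Section~\ref{sec:surgery} the proof of Theorem~\ref{thm:types}. In Section~\ref{sec:examples} we prove Theorem~\ref{thm:16} and Proposition~\ref{prop:ring}.

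\section{A lifting theorem for $S^1$-manifolds}\label{sec:lift}

From now on $G=S^1$. We write $Y_G=EG\times_GY$ for the Borel construction of a $G$-space or $G$-vector bundle $Y$. The normal bundle $\nu_F$ of a fixed point component $F$ carries the complex structure with positive weights. In an oriented manifold this orients $F$.

Let $\eta$ be a stable vector bundle over a space $Y$. Let $\Omega_n(Y;\eta)$ be the bordism group of closed $n$-manifolds $Z$ with a map to $Y$ and a stable isomorphism from $TZ$ to the pullback of $\eta$. By the Pontryagin--Thom construction and Serre's finiteness theorem, the fundamental class gives an isomorphism
\begin{equation}\label{eq:PT}
\Omega_n(Y;\eta)\otimes\Q\cong H_n(Y;\Q^\eta),
\end{equation}
where $\Q^\eta$ is the orientation system of $\eta$.

A tangential map identifies orientation systems. So a tangential map of closed manifolds has an integral degree over each component of its target. Its restrictions to the fixed sets of subgroups are again tangential.

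\begin{lemma}\label{lem:degree}
Let $g:M'\to M$ be a tangential map of degree $N$ between closed $G$-manifolds, with $M$ connected. Then $M'^G\to M^G$ has degree $N$ over every component of $M^G$. If $M$ is oriented, then $[M']-N[M]$ has finite order in oriented $G$-bordism.
\end{lemma}

\begin{proof}
By passing to the orientation covering we may assume that $M$ is oriented. Let $\theta$ be the equivariant Thom class of a point in a fixed point component $F$. Then $\int_{M'}g^*\theta=N$. The class $\theta$ restricts to the product of $e(\nu_F)$ and the class of a point on $F$, and to zero on the other components. So by the localization formula \cite{AB} the integral is also the degree over $F$.

It follows that the fixed point data of $[M']-N[M]$ have vanishing rational characteristic numbers. Hence a multiple of this class is represented by a manifold without fixed points. By Ossa's theorem \cite{Os}, every closed, oriented $G$-manifold without fixed points has a positive multiple which bounds equivariantly.
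\end{proof}

Let $E\to M_G$ be a fibration. We associate to it the space $\cE$ of pairs $(x,s)$, where $x\in M$ and $s:EG\to E$ is a lift of the map $e\mapsto[e,x]$. The group $G$ acts by $t(x,s)=(tx,\,e\mapsto s(et))$. If $g:W\to M$ is equivariant, then lifts of $g_G$ to $E$ are the same as equivariant lifts of $g$ to $\cE$. For a closed subgroup $H$, the projection $\cE^H\to M^H$ is a fibration. Its fiber over $x$ is the space of lifts to $E$ of the map $BH=EG/H\to M_G$ given by $x$.

We call a space \emph{small} if it is connected and its homotopy groups are abelian torsion groups, almost all of which are zero.

\begin{theorem}\label{thm:lift}
Let $M$ be a closed, connected, oriented $G$-manifold and $E\to M_G$ a fibration with small fiber. Assume that for each component $F$ of $M^G$ there is a point $e_F\in\cE^G$ over a point $x_F\in F$, such that the following holds:
\begin{itemize}
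\item[$(*)$] For every closed subgroup $H\subset G$, every path in $M^H$ from some $x_F$ to some $x_{F'}$ is homotopic, relative to its end points, to the image of a path in $\cE^H$ from $e_F$ to $e_{F'}$.
\end{itemize}
Then there are a closed $G$-manifold $M'$ and a tangential map $g:M'\to M$ of positive degree such that $g_G$ lifts to $E$.
\end{theorem}

\begin{proof}
\emph{Step 1.} Consider a component of a fiber of $\cE^H\to M^H$. By the Moore--Postnikov tower of $E$, each of its homotopy groups has a finite subnormal series whose factors are subquotients of groups $H^j(BH;A)$, with $A$ a homotopy group of the fiber of $E$. Since $BH$ has finite type, these are abelian torsion groups. So the component is rationally acyclic.

Let $\cE(H)\subset\cE^H$ be the union of the path components which contain one of the $e_F$. Let $M(H)\subset M^H$ be the union of the components which meet $M^G$. These sets are $G$-invariant, and $\cE(H)\subset\cE(K)$ for $K\subset H$. By $(*)$, the fibration $\cE(H)\to M(H)$ is bijective on $\pi_0$ and surjective on fundamental groups. Hence its fibers are connected and rationally acyclic.

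\emph{Step 2.} Let $A$ be a compact $n$-manifold on which a circle group $\bar G$ acts without fixed points. We use rational homology twisted by the orientation system. The groups $H_j(A_{\bar G},\partial A_{\bar G})$ vanish for large $j$. By the Gysin sequence they vanish for $j\geq n$, and the transfer
\[
H_{n-1}(A_{\bar G},\partial A_{\bar G})\to H_n(A,\partial A)
\]
is an isomorphism. Let $\langle A\rangle$ be the preimage of the fundamental class. For a free action it is the fundamental class of $A/\bar G$. We have $\partial\langle A\rangle=\pm\langle\partial A\rangle$, so $\langle\partial A\rangle$ maps to zero in $H_{n-2}(A_{\bar G})$.

If $M^G$ is empty, the theorem follows at once. Indeed, $E\to M_G$ is a rational homology equivalence. So by \eqref{eq:PT}, with $\eta$ the pullback of $TM_G$, a positive multiple of $\langle M\rangle$ is represented by a manifold $Q\to E$. We take for $M'$ the principal $G$-bundle over $Q$ classified by $Q\to BG$. From now on $M^G\neq\emptyset$.

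\emph{Step 3.} Let $W$ be a compact $G$-manifold with an equivariant map $f:W\to\cE$, such that the composite $g:W\to M$ is tangential. We call $W$ \emph{admissible} if
\begin{itemize}
\item $f(W^H)\subset\cE(H)$ for all closed subgroups $H$, and
\item $\partial W$ has no fixed points, and $W^G\to M^G$ has the same degree $N>0$ over all components.
\end{itemize}
This property is preserved by equivariant homotopies of $f$ and by taking positive multiples. By Lemma~\ref{lem:degree} it suffices to find a closed admissible manifold.

By Step 1 and \eqref{eq:PT} there is a closed manifold with a map to $\cE(G)$ whose composite to $M^G$ is tangential and has constant positive degree. Let $W$ be the disc bundle of the pullback of the normal bundle of $M^G$, with $f$ constant on the discs. Then $W$ is admissible.

\emph{Step 4.} Let $W$ be admissible with $\partial W\neq\emptyset$, and let $H$ be the isotropy group of largest order in $\partial W$. Then $\bar G=G/H$ acts freely on the closed manifold $Z=(\partial W)^H$. The quotient $Z/\bar G$ defines an element of $\Omega_*(\cE(H)_{\bar G};\eta)$, where $\eta$ is the pullback of $(TM^H)_{\bar G}$. We claim that this element has finite order.

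Let $Y$ be a component of $M(H)$, and let $W_Y\subset W^H$ and $Z_Y\subset Z$ be the parts which map to $Y$. By \eqref{eq:PT} and Step 1 we have to show that $\langle Z_Y\rangle$ maps to zero in $H_*(Y_{\bar G};\Q^\eta)$. Let $S'\subset W_Y$ and $S\subset Y$ be the boundaries of invariant tubular neighborhoods of the $G$-fixed sets. Step 2, applied to the complements of these neighborhoods, gives
\[
\langle Z_Y\rangle=\pm\langle S'\rangle\quad\text{and}\quad\langle S\rangle=0\quad\text{in }H_*(Y_{\bar G};\Q^\eta).
\]
The tangential structure identifies the sphere bundle $S'$ with the pullback of $S$. This gives a tangential map $S'\to S$ of degree $N$. As a map to $Y$ it is equivariantly homotopic to $g|_{S'}$, because both maps can be shrunk radially to the map $S'\to W_Y^G\to Y^G$. Hence $\langle S'\rangle=N\langle S\rangle=0$, and the claim is proved.

So, after replacing $W$ by a multiple, $Z$ bounds a compact free $\bar G$-manifold $Z^+$ over which the map to $\cE(H)$ and the tangential structure of the map to $M^H$ extend. Let $\nu\to Z^+$ be the pullback of the normal bundle of $M^H$. The tangential structure of $g$ identifies $\nu|_Z$ with the normal bundle of $Z$ in $\partial W$. After an equivariant homotopy we may assume that, on the tubular neighborhood $D(\nu|_Z)\subset\partial W$, the map $f$ and the tangential structure are pulled back from $Z$. Then both extend to
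\[
W'=W\cup_{D(\nu|_Z)}D(\nu),
\]
with $f$ constant on the discs of $D(\nu)$.

The isotropy groups of $D(\nu)$ are subgroups $K\subset H$, and $f$ maps $D(\nu)$ to $\cE(H)\subset\cE(K)$. Therefore $W'$ is admissible. All isotropy groups of $\partial W'$ have smaller order than $H$. So after finitely many steps the boundary is empty.
\end{proof}

\section{Manifolds dominated by spin manifolds}\label{sec:spin}

In this section we apply Theorem~\ref{thm:lift} to spin structures. Let $M$ be a closed, connected, oriented $G$-manifold and $w=w_2(TM_G)$. At a fixed point $x$ the class $w$ restricts to $\varepsilon(x)u$, where $\varepsilon(x)\in\Z_2$ is the parity of the sum of the weights.

A rotation sphere $\sigma:S^2(h)\to M$ is the same as a path in $M^{\Z_h}$ between two fixed points $x$ and $x'$. The group $H^2(S^2(h)_G;\Z_2)$ has the basis $u,\theta$, where $\theta$ is the equivariant Thom class of the pole over $x'$. Writing $w_2(\sigma)$ for the value of $w_2(M)$ on $\sigma$, we get
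\begin{equation}\label{eq:w}
\sigma_G^*w=\varepsilon(x)u+w_2(\sigma)\theta,\qquad\varepsilon(x')=\varepsilon(x)+h\,w_2(\sigma).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
For $\varepsilon\in\Z_2$ let $E\to M_G$ be the homotopy fiber of $w+\varepsilon u:M_G\to K(\Z_2,2)$. Its fiber $\R P^\infty$ is small. A non-empty fiber of $\cE^H\to M^H$ has $|H^1(BH;\Z_2)|\leq2$ components. In particular it is connected if $H=G$.

Assume (1). Any two fixed points are joined by a rotation sphere with $h=1$. So by \eqref{eq:w} we can choose $\varepsilon$ with $\varepsilon(x)=\varepsilon$ for all $x\in M^G$. Then $\cE^G\to M^G$ has non-empty connected fibers. Choose the points $e_F$ arbitrarily. Condition $(*)$ holds for $H=G$. By \eqref{eq:w} every rotation sphere lifts equivariantly to $\cE$. So every path in $M^{\Z_h}$ between fixed points lifts to a path in $\cE^{\Z_h}$ with end points in $\cE^G$. As the fibers of $\cE^G$ are connected, $(*)$ holds for finite $H$ as well. Theorem~\ref{thm:lift} gives a tangential map $g:M'\to M$ of positive degree with $w_2(TM'_G)=g_G^*w=\varepsilon u$. So $M'$ is spin and (2) holds. The statement on bordism follows from Lemma~\ref{lem:degree}.

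Now assume (2). We may take $M'$ connected. Let $N\neq0$ be the degree. By the Gysin sequence $w_2(TM'_G)=\varepsilon u$ for some $\varepsilon$. With this $\varepsilon$, the map $M'\to M$ lifts equivariantly to $\cE$. Let $H=\Z_h$. The components of the fibers of $\cE^H\to M^H$ form a finite covering $Y$ of a union of components of $M^H$, and we get a tangential map $M'^H\to Y$.

By Lemma~\ref{lem:degree}, $M'^G$ has degree $N$ over each component $F$ of $M^G$. So the fibers of $\cE^G$ over $F$ are non-empty, and they define a lift $\tilde F\subset Y^G$ of $F$. The map $M'^G\to Y^G$ has degree $N$ over the components $\tilde F$ and degree zero over all other components. By Lemma~\ref{lem:degree} again, no component of $Y$ contains fixed point components of both kinds. Hence a path in $M^H$ from $F_1$ to $F_2$ lifts to a path in $Y$ from $\tilde F_1$ to $\tilde F_2$, and so to a path in $\cE^H$ with end points in $\cE^G$. Thus every rotation sphere lifts equivariantly to $\cE$, which implies (1).
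\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
We check condition (1) of Theorem~\ref{thm:spin}. If the universal covering is spin, then $w_2(M)$ vanishes on all two-spheres.

In the second case $\varepsilon(x)$ does not depend on $x$. This follows from work of Bredon \cite{Br}, and we recall the argument. Two fixed points give two sections of $M_G$ over $\C P^2\subset BG$. The obstructions to a homotopy between them lie in $H^2(\C P^2;\pi_2(M))$ and $H^4(\C P^2;\pi_4(M))$. These groups are finite, so the two maps become homotopic after composition with a self-map of $\C P^2$ of non-zero degree. Evaluating $p_1(TM_G)$, we see that the sum of the squares of the weights is the same at both points.

By \eqref{eq:w} we now have $w_2(\sigma)=0$ when $h$ is odd. When $h$ is even, $M^{\Z_h}=M^G$. Then $\sigma$ factors through an interval and is null-homotopic.
\end{proof}

\begin{remark}
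A tangential map carries more information than a bordism. For example, Browder and Hsiang \cite[Theorem 1.8]{BH} proved that, for a closed spin manifold with an effective circle action, the Poincar\'e dual of the total $\hat A$-class maps to zero in the rational homology of the orbit space. Applying this to the components of $M'$, we get the same conclusion for every non-trivial action which satisfies condition (1) of Theorem~\ref{thm:spin}.
\end{remark}

\section{Manifolds with constant equivariant Pontryagin classes}\label{sec:blocks}

Let $s_j\in H^{4j}(BSO;\Q)$ be the class which takes the value $\sum z_i^{2j}$ on a sum of complex line bundles with first Chern classes $z_i$. We fix $r\geq1$. The goal of this section is the following result.

\begin{theorem}\label{thm:const}
For every sufficiently large power of two $m$ there is a closed, connected, oriented $G$-manifold $M$ with $\hat A(M)\neq0$ and the following properties:
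\begin{enumerate}
\item All fixed point components are simply connected and have the same normal representation $V$. Its weights lie in $\{1,m,2m\}$.
\item $s_j(TM_G)=s_j(V_G)$ in $H^*(M_G;\Q)$ for $j\leq r$.
\item The action is free outside $M^{\Z_2}$. The normal bundle of $M^{\Z_2}$ is a complex vector bundle of rank at least $4r+3$. Over $M^G$ its complex structure is that of the weight one summand.
\end{enumerate}
\end{theorem}

We begin with some notation. A \emph{block of type} $c=(c_1,\dots,c_r)\in\Q^r$ is a compact, oriented, even-dimensional $G$-manifold $W$ such that the action on $\partial W$ is free and
\[
s_j(TW_G)=c_ju^{2j}\in H^{4j}(W_G;\Q)\qquad\text{for }j\leq r.
\]
Let $\Lambda=\Q[b_{r+1},b_{r+2},\dots]$ be a polynomial ring and $\cK=\exp(\sum_{j>r}b_js_j)$. The \emph{character} of $W$ is
\[
\chi_W(u)=\sum_{F\subset W^G}\int_F\frac{\cK(TW_G)}{e(\nu_F)}\in\Lambda((u)).
\]
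It is homogeneous of degree $\dim W$ if we put $\deg b_j=4j$ and $\deg u=-2$. A product of blocks is a block, after smoothing corners. The types add and the characters multiply.

Define $a_j\in\Q$ by $\log\frac{z/2}{\sinh(z/2)}=\sum_{j\geq1}a_jz^{2j}$. We denote the substitution $b_j\mapsto a_j$ by a hat. Then
\begin{equation}\label{eq:hat}
\hat\chi_W(u)=\exp\Big(-\sum_{j\leq r}a_jc_ju^{2j}\Big)\hat A_W(u),
\end{equation}
where
\[
\hat A_W(u)=\sum_{F\subset W^G}\int_F\hat A(TF)\prod_i\frac1{2\sinh((w_iu+z_i)/2)}
\]
and the $w_iu+z_i$ are the equivariant Chern roots of $\nu_F$. The function $\hat A_W$ is rational in $e^{u/2}$, so $\hat\chi_W$ is meromorphic on $\C$. The summand belonging to $F$ is $O(\exp(-\frac12\sum w_i|\operatorname{Re}u|))$ for $|\operatorname{Re}u|\to\infty$. If $W$ is closed, then by localization $\chi_W$ has no pole and $\hat\chi_W(0)=\hat A(W)$. There is the following converse.

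\begin{lemma}\label{lem:close}
Let $W$ be a block with $\chi_W\in\Lambda[[u]]$. Then for some $N>0$ one can attach a free $G$-manifold to the boundary of $N$ copies of $W$ so that the result is a closed block $M$ of the same type. We have $\hat A(M)=N\hat\chi_W(0)$.
\end{lemma}

\begin{proof}
Let $B$ be the homotopy fiber of
\[
(s_j-c_ju^{2j})_{j\leq r}:BSO\times BG\to\prod_{j\leq r}K(\Q,4j).
\]
Then $H^*(B;\Q)=\Q[u,s_{r+1},s_{r+2},\dots]$. Choose a lift to $B$ of the map $W_G\to BSO\times BG$. It restricts to a lift on $Q=\partial W/G\simeq(\partial W)_G$. The localization formula for manifolds with free boundary \cite{Ka} says that
\[
\int_Qu^i\,\cK(TQ)=\pm\operatorname{Res}_{u=0}u^i\chi_W(u)\qquad\text{for }i\geq0.
\]
These residues vanish, so $[Q]=0$ in $H_*(B;\Q)$. By \eqref{eq:PT} a multiple of $Q$ bounds over $B$. We attach the principal $G$-bundle over a null-bordism. Then $M_G$ lifts to $B$, so $M$ is a block of type $c$, and $\chi_M=N\chi_W$.
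\end{proof}

Next we construct new blocks from old ones. Let $q>2r$ and $\omega=e^{2\pi i/q}$. For $n\geq0$ let $\Theta_{q,n}\chi$ be the coefficient of $y^{qn}$ in the Taylor expansion of
\[
\prod_{i=1}^q\chi(u+\omega^iy)
\]
at $y=0$. It is a polynomial with constant coefficients in $\chi$ and its derivatives.

\begin{lemma}\label{lem:twist}
Let $Z$ be a block. Consider bundles with fiber $Z^q$ and structure group $G^q$ over closed, simply connected manifolds, with $G$ acting diagonally on the fibers. Then $\Theta_{q,n}\chi_Z$ is a complex linear combination of characters of such bundles which are blocks of the same type as $Z^q$.
\end{lemma}

\begin{proof}
For $n=0$ take $Z^q$. So let $n>0$. Write $H^*(BG^q;\Z)=\Z[y_1,\dots,y_q]$, and let $e_i$ be the elementary symmetric polynomials in the $y_i$. Let $Y$ be the homotopy fiber of
\[
(e_1,\dots,e_{2r}):BG^q\to\prod_{i\leq2r}K(\Z,2i).
\]
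It is simply connected. Since the $e_i$ form a regular sequence, $H^*(Y;\Q)=\Q[y_1,\dots,y_q]/(e_1,\dots,e_{2r})$.

Let $P$ be a closed, stably framed manifold of dimension $2qn$ with a map to $Y$, and let $\tilde Z\to P$ be the associated bundle with fiber $Z^q$. Stably, $T\tilde Z_G$ is the sum of the pullbacks of $TZ_G$ along $q$ maps $\tilde Z_G\to Z_G$. The $i$-th of these maps sends $u$ to $u+y_i$. The power sums of the $y_i$ of degrees $1,\dots,2r$ vanish on $P$. So, if $c$ is the type of $Z$,
\[
s_j(T\tilde Z_G)=c_j\sum_i(u+y_i)^{2j}=qc_ju^{2j}\quad(j\leq r),\qquad\chi_{\tilde Z}(u)=\int_P\prod_i\chi_Z(u+y_i).
\]
The polynomials $e_1,\dots,e_{2r}$ vanish at $(\omega,\omega^2,\dots,\omega^q)$. Hence evaluation at this point is a linear form on $H^{2qn}(Y;\C)$. By \eqref{eq:PT} it is a complex linear combination of fundamental classes of manifolds $P$ as above. Since $2qn\geq6$, these can be made connected and simply connected by framed surgery.
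\end{proof}

Let $D$ be the unit disc in the representation of weight one. It is a block. Its character $\kappa=u^{-1}+\cdots$ has the property that $\hat\kappa$ is finite and non-zero outside $2\pi i\Z$.

Now fix a connected block $W$. By an \emph{$(a,b)$-block} we mean a bundle with fiber $W^a\times D^b$ and structure group $G^{a+b}$ over a closed, connected, simply connected, oriented manifold which, with the diagonal action on the fibers, is a block of the same type as $W^a\times D^b$. The next proposition is the main step of the construction.

\begin{proposition}\label{prop:main}
Assume that $\chi_W=\gamma u^{-d}+(\text{higher terms})$ with $d\geq0$ and $\hat\gamma\neq0$, and that $\hat\chi_W$ has a pole at a point $u_0\notin2\pi i\Z$. Then for some $a\geq1$ and $b\geq4r+3$ there is a closed, connected block $M$ with $\hat A(M)\neq0$ which is the union of a free $G$-manifold and of disjoint $(a,b)$-blocks.
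\end{proposition}

\begin{proof}
Put $\rho=\chi_W$ and $\Lambda_\C=\Lambda\otimes\C$. Let $\cV(a,b)\subset\Lambda_\C((u))$ be the complex span of the characters of $(a,b)$-blocks. Taking products shows that $\cV(a,b)\cV(a',b')\subset\cV(a+a',b+b')$. Moreover $\cV(0,0)=\Lambda_\C$. This follows from \eqref{eq:PT} for the homotopy fiber of $(s_j)_{j\leq r}:BSO\to\prod K(\Q,4j)$, together with surgery on spheres of dimensions zero and one. So each $\cV(a,b)$ is a $\Lambda_\C$-module.

Let $q=2r+1$, $l=2q+1$ and $n_0=q^2$. Write each $n\geq n_0$ as $qi+(q+1)j$ with $i,j\geq0$, and put
\[
\chi^{[n]}=\Theta_{q,i}\chi\cdot\Theta_{q+1,j}\chi.
\]
By Lemma~\ref{lem:twist} we have $\rho^{[n]}\in\cV(l,0)$ and $\kappa^{[n]}\in\cV(0,l)$. This operation commutes with the hat. If $\chi$ is regular at a point, then so is $\chi^{[n]}$. If $\chi$ has a pole of order $e>0$ with leading coefficient $\lambda$, then $\chi^{[n]}$ has a pole of order exactly $le+n$ there, and its leading coefficient is a non-zero rational multiple of $\lambda^l$. The reason is that every power of $y^q$ occurs in the expansion of
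\[
\prod_{i=1}^q(z+\omega^iy)^{-e}=(z^q-(-y)^q)^{-e},
\]
and likewise for $q+1$.

\emph{Step 1. There is $R\in\cV(l,l)$ such that $\hat R$ is not identically zero and has a zero at $u=0$.}

For $n_1>n_0$ consider the $2(n_1-n_0+1)$ functions
\[
\hat\rho^{[n]}\hat\kappa^l\quad\text{and}\quad\hat\rho^l\hat\kappa^{[n]},\qquad n_0\leq n\leq n_1.
\]
Let $e$ be the order of the pole of $\hat\rho$ at $u_0$. At $u_0$ the functions of the first family have poles of the distinct orders $le+n$, and those of the second family have poles of order at most $le$. At $0$ the functions of the second family have poles of the distinct orders $l(d+1)+n$. So all these functions are linearly independent.

Their poles at $0$ have order at most $l(d+1)+n_1$. Hence having a zero at $0$ amounts to $l(d+1)+n_1+1$ linear conditions on a linear combination. For large $n_1$ there are more functions than conditions, and we get $R$.

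\emph{Step 2. Let $p=l+n_0$ and $(a,b)=(pl,pl+l)$. There is $\psi\in\cV(a,b)$ without pole such that $\hat\psi(0)\neq0$.}

Let $v\geq1$ be the order of the zero of $\hat R$. The elements $R^p\kappa^{[n]}$ lie in $\cV(a,b)$, and their hats have order $pv-l-n$ at $0$. As $n$ runs through the integers $n\geq n_0$, this takes every value $\leq0$. The elements $\rho^{pl}\kappa^{pl}\kappa^{[n]}$ also lie in $\cV(a,b)$. They have a pole of order $pl(d+1)+l+n$, both before and after applying the hat.

So there are $J_0$ and elements $\psi_0,\psi_1,\ldots\in\cV(a,b)$ such that $\hat\psi_j$ has order exactly $-j$ for all $j$, and $\psi_j$ itself has order $-j$ for $j\geq J_0$. Choose $J\geq J_0$ so large that $\psi_0,\dots,\psi_{J_0}$ have poles of order at most $J$. Then the same is true for $\psi_0,\dots,\psi_J$.

Let $A$ be the matrix over $\Lambda_\C$ whose $(i,j)$ entry is the coefficient of $u^{-i}$ in $\psi_j$, for $0\leq i,j\leq J$. After applying the hat it becomes triangular with non-zero diagonal. So $\Delta=\det A$ satisfies $\hat\Delta\neq0$. By Cramer's rule some $\Lambda_\C$-linear combination $\psi$ of $\psi_0,\dots,\psi_J$ has the form $\Delta+O(u)$.

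\emph{Step 3.} Write $\psi=\sum\lambda_i\chi_{Z_i}$ with $\lambda_i\in\C$ and $(a,b)$-blocks $Z_i$. Characters and the hat are defined over $\Q$. So we may apply to the $\lambda_i$ a $\Q$-linear map $\C\to\Q$ which is non-zero on $\hat\Delta$, and assume that they are rational. By passing to a homogeneous component of $\psi$ we may assume that the $Z_i$ have the same dimension. After clearing denominators and reversing orientations we get a disjoint union $Z$ of $(a,b)$-blocks such that $\chi_Z$ has no pole and $\hat\chi_Z(0)\neq0$. We apply Lemma~\ref{lem:close} to $Z$ and take a component with non-zero $\hat A$-genus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Let $G$ act on $\C P^2$ by $t[z_0:z_1:z_2]=[t^{-1}z_0:z_1:tz_2]$. Let $U$ be the complement of an open invariant ball around $[0:1:0]$. The action on $\partial U$ is free. Both fixed points of $U$ have weights $1$ and $2$ and positive orientation. Since $U$ retracts equivariantly to the line $\{z_1=0\}$, a class in $H^*(U_G;\Q)$ is determined by its restrictions to these two points. So $U$ is a block with $c_j=1+4^j$, and
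\begin{equation}\label{eq:U}
\chi_U=\frac1{u^2}\exp\Big(\sum_{j>r}(1+4^j)b_ju^{2j}\Big),\qquad\hat A_U(u)=\frac1{2\sinh(u/2)\sinh u}.
\end{equation}
The last function has a pole at $\pi i$. Proposition~\ref{prop:main} with $W=U$ gives a closed, connected block $M_1$ with $\hat A(M_1)\neq0$. Its fixed point components are simply connected. They all have the same normal representation, with weights $1$ and $2$.

The function $\hat A_{M_1}$ is rational in $e^{u/2}$, is non-zero at $0$, and tends to zero for $|\operatorname{Re}u|\to\infty$. So it has a pole at some $u_1\neq0$. Let $m\geq2$ be a power of two with $|u_1|/m<2\pi$. Let $W$ be the manifold $M_1$ on which $t\in G$ acts as $t^m$. This is a closed block with $\chi_W(u)=\chi_{M_1}(mu)$. It satisfies the hypotheses of Proposition~\ref{prop:main} with $d=0$ and $u_0=u_1/m$. Let $M$ be the resulting manifold.

The non-free points of $M$ are the points of its $(a,b)$-blocks whose $D^b$-coordinate is zero. They are fixed by $\Z_2$, which gives (3). Each fixed point component is a product of a base manifold and of $a$ fixed point components of $M_1$, which gives (1). Finally $M$ is a block, and restriction to a fixed point shows that its type is that of $V$. This is (2).
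\end{proof}

\section{Prescribing the $k$-type}\label{sec:surgery}

In this section we prove Theorem~\ref{thm:types}. We need two lemmas. The first one extends the surgery argument of \cite[Section 4]{W} to higher homotopy groups.

\begin{lemma}\label{lem:surgery}
Let $B\to BSO\times BG$ be a fibration, where $B$ is connected and has finite $(k+1)$-skeleton up to homotopy. Let $B_0$ be the fiber of $B\to BG$. Let $M$ be a closed, oriented $G$-manifold of dimension at least $2k+3$ whose set of non-free points has codimension at least $k+2$. Assume that the map $M_G\to BSO\times BG$ given by $TM_G$ and $u$ lifts to $B$.

Then $M$ is equivariantly bordant to a connected, effective $G$-manifold $M''$ whose tangent bundle lifts to a $(k+1)$-connected map $M''\to B_0$.
\end{lemma}

\begin{proof}
Let $M_0$ be the complement of an open invariant regular neighborhood of the non-free points. The compact manifold $Q=M_0/G\simeq(M_0)_G$ has a map to $B$ which lifts its stable tangent bundle and the classifying map of $M_0\to Q$. Since $\dim Q\geq2(k+1)$, this map can be made $(k+1)$-connected by finitely many surgeries over $B$ in the interior of $Q$ \cite[Theorem 1.2]{Wall}. The principal $G$-bundle extends over the trace. So we get an equivariant bordism from $M$ to a manifold $M''$ in which $M_0$ is replaced by a free $G$-manifold $M_0''$. The lift to $B$ extends over the Borel construction of this bordism.

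Passing to fibers over $BG$, we get a map $M''\to B_0$ whose restriction to $M_0''$ is $(k+1)$-connected. The inclusion $M_0''\subset M''$ is $(k+1)$-connected by general position. The claim follows.
\end{proof}

Fix $k\geq2$ and put $\cT=\tau_kBSO$. Let $d\geq2$ be a power of two and $X_0=S^2\cup_de^3$. Since $\pi_3(BSO)=0$, there is exactly one oriented stable bundle $\xi_0$ over $X_0$ with $w_2\neq0$. It gives a map $\tau_kX_0\to\cT$, which we regard as a fibration. Its fiber is simply connected and has only finitely many non-zero homotopy groups.

Let $\R P^\infty\to SO$ be the map which sends a line to the reflection along this line, composed with a fixed reflection. It is an isomorphism on $\pi_1$. For even $h$ let $\beta_h:\Sigma B\Z_h\to BSO$ classify the bundle with clutching function $B\Z_h\to B\Z_2=\R P^\infty\to SO$, where the first map is induced by the epimorphism $\Z_h\to\Z_2$. The following lemma is the reason why we need large weights in Theorem~\ref{thm:const}.

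\begin{lemma}\label{lem:moore}
If $h$ is a sufficiently large power of two, then the map $\Sigma B\Z_h\to\cT$ given by $\beta_h$ lifts to $\tau_kX_0$.
\end{lemma}

\begin{proof}
A lift over the $n$-skeleton for $h$ pulls back to one for every multiple of $h$. The three-skeleton of $\Sigma B\Z_d$ is $X_0$, and $\beta_d$ restricts to $\xi_0$ on it. So for $h=d$ there is a lift over the three-skeleton.

Assume that for some $h$ there is a lift over the $n$-skeleton, $n\geq3$. The next obstruction lies in $H^{n+1}(\Sigma B\Z_h;A)=H^n(B\Z_h;A)$, where $A$ is the $n$-th homotopy group of the fiber. The epimorphism $\Z_{h^2}\to\Z_h$ sends a generator of $H_{2i-1}(B\Z_{h^2};\Z)$ to $h^{i-1}$ times a generator, which is zero for $i\geq2$. The homology groups of positive even degree vanish. By the universal coefficient theorem the obstruction therefore pulls back to zero. So for $h^2$ there is a lift over the $(n+1)$-skeleton. Only finitely many such steps are needed.
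\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
An odd multiple of the given element of $\pi_2(X)$ has order a power of two $d$. It extends to a map $X_0\to X$ under which $\xi$ pulls back to $\xi_0$. Let $M$ be the manifold from Theorem~\ref{thm:const} for $r=k$, where $m$ is so large that Lemma~\ref{lem:moore} holds for $h=2m$. Let $\eta:M_G\to\cT$ be the map given by $TM_G-V_G$. Let $\bar E\to M_G$ be the pullback of $\tau_kX_0\to\cT$ along $\eta$, and $\bar\cE$ the associated $G$-space.

\emph{Step 1. Condition $(*)$ holds for $\bar E$ and all finite $H$.}

Let $f$ be the dimension of the fixed point components and $V'=V\oplus\R^{f+1}$. For each component $F$ choose a point $x_F\in F$ and an orientation preserving $G$-isometry $T_{x_F}M\oplus\R\cong V'$. It trivializes $\eta$ over $\{x_F\}_G$. So the constant map to the base point of $\tau_kX_0$ defines a point $\bar e_F\in\bar\cE^G$.

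Let $H=\Z_h$, and let $\gamma$ be a path in $M^H$ from $x_F$ to $x_{F'}$. The restriction of $\eta$ along $\gamma$ is a map $BH\times[0,1]\to\cT$ which is trivialized at both ends. So it defines a map $\eta_\gamma:\Sigma BH\to\cT$. A lift of $\gamma$ from $\bar e_F$ to $\bar e_{F'}$ is the same as a lift of $\eta_\gamma$ to $\tau_kX_0$ which sends both cone points to the base point. The condition at the cone points can always be achieved by a homotopy, because the fiber of $\tau_kX_0\to\cT$ is connected. So we only have to show that $\eta_\gamma$ lifts.

Parallel transport along $\gamma$ with respect to an invariant metric gives an orientation preserving $H$-isometry $A_\gamma$ of $V'$. The induced automorphism of the bundle $EG\times_HV'$ over $BH$ is the clutching function for $\eta_\gamma$. The group of orientation preserving $H$-isometries of $V'$ has the form
\[
S\big(O(V_+)\times O(V_-)\big)\times\prod_iU(n_i),
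\]
where $V_\pm$ is the subspace on which a generator of $H$ acts by $\pm1$. Its components are distinguished by the determinant on $V_-$. If $A_\gamma$ has determinant $1$ on $V_-$, then $\eta_\gamma$ is null-homotopic. Otherwise $A_\gamma$ can be deformed to the product of a reflection in $V_-$ and a reflection in $V_+$. In this case $\eta_\gamma$ is homotopic to the map given by $\beta_h$.

If $h$ does not divide $2m$, then it divides no weight. So $\gamma$ lies in $F$, the isometry $A_\gamma$ commutes with $G$, and the determinant is $1$. If $h$ divides $m$ and $h\neq2$, then $V_-=0$. If $h=2$, then the determinant is $1$ by property (3) in Theorem~\ref{thm:const}. There remains the case $h=2m$, in which $\eta_\gamma$ lifts by Lemma~\ref{lem:moore}.

\emph{Step 2. We replace $\bar E$ by a fibration with small fiber.}

Let $L=\prod_{4j\leq k}K(\Q,4j)$, and let $\cT'$ be the homotopy fiber of $(s_j):\cT\to L$. It is simply connected, its homotopy groups are torsion groups, and $\pi_2(\cT')=\Z_2$. The map $\tau_kX_0\to\cT$ lifts to $\cT'$, because $\tau_kX_0$ is rationally acyclic. The homotopy fiber of this lift is small. The map $\eta$ lifts to $\cT'$ by property (2) in Theorem~\ref{thm:const}. Let $E\to M_G$ be the homotopy pullback of $\tau_kX_0\to\cT'$.

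The two lifts to $\cT'$ differ over $\bar E$ by a map $\bar E\to\Omega L$, and $E$ is its homotopy fiber. So $\cE^H$ is the homotopy fiber of a map
\[
\bar\cE^H\to\operatorname{Map}(BH,\Omega L).
\]
For $H=G$ the target is connected, since $BG$ has no cohomology in odd degrees. Hence each $\bar e_F$ lifts to a point $e_F\in\cE^G$. For finite $H$ the target is two-connected, since $BH$ is rationally acyclic. So Step 1 gives $(*)$ for $E$ and finite $H$. For $H=G$ the condition holds because the fixed point components are simply connected.

\emph{Step 3.} By Theorem~\ref{thm:lift} there is a tangential map $M'\to M$ of positive degree such that the map $M'_G\to\cT$ given by $TM'_G-V_G$ lifts to $\tau_kX_0$, and hence to $\tau_kX$. We have $\hat A(M')\neq0$. A tangential map preserves the codimensions of the fixed sets of all subgroups. So the set of non-free points of $M'$ has codimension at least $8k+6$.

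Let $4i>k$. The coefficient $a_i$ is non-zero. So by \eqref{eq:PT} there is a closed $4i$-manifold with non-zero $\hat A$-genus whose tangent bundle lifts to the $k$-connected cover of $BSO$. Multiplying $M'$ by it, with the trivial action, preserves the properties just listed. So we can give $M'$ any sufficiently large dimension divisible by four.

Finally let $B_0$ be the homotopy pullback of $\tau_kX\to\cT\leftarrow BSO$. The map $X\to B_0$ is an isomorphism on $\pi_i$ for $i\leq k$, and $\pi_{k+1}(B_0)=\pi_{k+1}(BSO)$ is finitely generated. So $B_0$ has finite $(k+1)$-skeleton up to homotopy. We map $B=B_0\times BG$ to $BSO\times BG$ by adding $V_G$ to the bundle over $B_0$. Then $M'_G$ lifts to $B$, and Lemma~\ref{lem:surgery} gives the required manifold.
\end{proof}

\section{Two examples}\label{sec:examples}

The dimensions which come out of Proposition~\ref{prop:main} are large. For $r=1$ a single block can be written down instead.

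\begin{proof}[Proof of Theorem~\ref{thm:16}]
Let $r=1$. Let $P$ be a closed, oriented $8$-manifold with classes $y,y_1,y_2\in H^2(P;\Z)$ such that
\[
5y+y_1+y_2=0,\qquad s_1(TP)+5y^2+y_1^2+y_2^2=0\quad\text{in }H^*(P;\Q).
\]
Let $W\to P$ be the associated bundle with fiber $U\times D\times D$, where $U$ is the block from \eqref{eq:U}. Then
\[
s_1(TW_G)=s_1(TP)+5(u+y)^2+(u+y_1)^2+(u+y_2)^2=7u^2.
\]
So $W$ is a block of dimension $16$. Put $e=y_1y_2$ and
\[
n_1=\int_Py^4,\qquad n_2=\int_Py^2e,\qquad n_3=\int_Pe^2,\qquad n_4=\int_Ps_2(TP).
\]
After eliminating $y_2$, the universal space for these data is the homotopy fiber of a map $BSO\times BG^2\to K(\Q,4)$. Its rational cohomology is $\Q[y,y_1,s_2,s_3,\dots]$. So by \eqref{eq:PT} the four numbers can be prescribed arbitrarily, up to a common positive factor.

By homogeneity and \eqref{eq:U}, the polar part of $\chi_W$ is $Iu^{-8}+I_2b_2u^{-4}+I_3b_3u^{-2}$, where $I=\int_Pg$ and
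\begin{align*}
I_j&=\int_Pg\cdot\big(s_j(TP)+(1+4^j)(1+y)^{2j}+(1+y_1)^{2j}+(1+y_2)^{2j}\big),\\
g&=(1+y)^{-2}(1-5y+e)^{-1}\\
&=1+3y+(18y^2-e)+(86y^3-8ye)+(435y^4-58y^2e+e^2).
\end{align*}
Expanding, we get
\begin{align*}
I&=435n_1-58n_2+n_3,\\
I_2&=16275n_1-1874n_2+33n_3+n_4,\\
I_3&=91155n_1-9256n_2+127n_3.
\end{align*}
All three vanish if
\[
(n_1,n_2,n_3,n_4)=n_1\cdot(1,\,19,\,667,\,-2680).
\]
We choose $P$ in this way, with $n_1>0$. Then $\chi_W$ has no pole. By \eqref{eq:hat} the function
\[
\hat A_W(u)=\int_P\frac{\hat A(TP)}{8\sinh(u+y)\sinh\frac{u+y}2\sinh\frac{u+y_1}2\sinh\frac{u+y_2}2}
\]
is regular at $0$. It changes sign under $u\mapsto u+2\pi i$, it is $O(e^{-5|\operatorname{Re}u|/2})$ at infinity, and its leading term at $\pi i$ is $\frac{n_1}{8i}(u-\pi i)^{-5}$. So $(2\cosh\frac u2)^5\hat A_W(u)$ is a bounded entire function, with value $n_1/8$ at $\pi i$. Therefore
\[
\hat A_W(u)=\frac{n_1}{256\cosh^5(u/2)}.
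\]
Lemma~\ref{lem:close} now gives a closed block $M$ of dimension $16$ with $\hat A(M)\neq0$. Its non-free points form two-sphere bundles over copies of $P$, which have codimension $6$.

Choose $N>0$ with $N(p_1(TM_G)-7u^2)=0$ in $H^4(M_G;\Z)$. Let $B$ be the homotopy fiber of $N(p_1-7u^2):BSO\times BG\to K(\Z,4)$. The fiber $B_0$ of $B\to BG$ is the homotopy fiber of $Np_1:BSO\to K(\Z,4)$. It is simply connected, with $\pi_2(B_0)=\Z_2$ and $\pi_4(B_0)=0$. So the theorem follows from Lemma~\ref{lem:surgery} with $k=4$.
\end{proof}

\begin{remark}
A simply connected manifold with finite $\pi_2$ and $\pi_4$ has $b_4=0$. So by the signature theorem there is no simply connected example as in Theorem~\ref{thm:16} in dimension $4$ or $8$. We do not know whether there is one in dimension $12$.
\end{remark}

Our second example shows that Theorem~\ref{thm:types} fails without the words ``of finite order''.

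\begin{proposition}\label{prop:ring}
Let $M$ be a closed, simply connected manifold with $H_2(M;\Z)\cong\Z^4$ and $b_3(M)=b_5(M)=0$. Assume that $H^2(M;\C)$ has a basis $z_1,z_2,\bar z_1,\bar z_2$ such that $z_i\bar z_j=0$ for all $i,j$ and such that $z_1^2,z_1z_2,z_2^2$ are linearly independent. Then the elliptic genus of every circle action on $M$ is rigid.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:spin} it suffices to show that all rotation spheres are null-homotopic. We may assume that there is a fixed point $x$. We lift the classes in $H^2(M;\C)$ to the equivariant classes which vanish at $x$. By the Gysin sequence, multiplication by $u$ is injective on $H^2(M_G;\C)$ and on $H^4(M_G;\C)$, and $z_i\bar z_j=u\ell_{ij}$ for unique linear combinations $\ell_{ij}$ of $z_1,z_2,\bar z_1,\bar z_2$. It follows that $\bar\ell_{ij}=\ell_{ji}$ and $z_1\ell_{2j}=z_2\ell_{1j}$.

Restricting the last equation to $M$, we see that the part of $\ell_{ij}$ in the span of $z_1,z_2$ has the form $\lambda_jz_i$ with $\lambda_j\in\C$. So $\ell_{ij}=\lambda_jz_i+\bar\lambda_i\bar z_j$. In $H^4(M_G;\C)$ we then have
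\[
0=z_1\ell_{2j}-z_2\ell_{1j}=(\bar\lambda_2z_1-\bar\lambda_1z_2)\bar z_j=u\lambda_j(\bar\lambda_2z_1-\bar\lambda_1z_2).
\]
Hence $\lambda_1=\lambda_2=0$, and $z_i\bar z_i=0$ holds equivariantly. So the $z_i$ and $\bar z_i$ vanish at every fixed point. By localization they vanish on every rotation sphere. Since $\pi_2(M)=H_2(M;\Z)$ is torsion free, the claim follows.
\end{proof}

The relations $z_i\bar z_j=0$ are defined over $\Q$ if we take $z_1=x_1+ix_2$ and $z_2=x_3+ix_4$ for an integral basis $x_1,\dots,x_4$. So one can attach six four-cells to a wedge of four two-spheres in such a way that these relations span the kernel of the cup product on $\operatorname{Sym}^2H^2$. Let $X$ be the resulting complex and $\xi$ the complex line bundle with first Chern class $x_1$. Then every closed manifold with the $5$-type of $(X,\xi)$ is simply connected and non-spin, and Proposition~\ref{prop:ring} applies to it.

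\end{document}
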